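\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
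\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks

\begin{document}

\title{Density of elliptic solutions to the Manakov system\\ and to the vector Kundu-Eckhaus equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every periodic solution to the $N$-component Manakov system is a limit, in Sobolev norms and on bounded intervals of the evolution variable, of nonsingular solutions whose components are elliptic functions with the same real period. The number of components, the signs of the nonlinearity and the size of the solution are arbitrary. The genus of the approximating solution may be any sufficiently large integer, and the length of its imaginary period any sufficiently large number. A gauge transformation gives the corresponding result for the vector Kundu-Eckhaus equation.
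\end{abstract}

Keywords: monodromy matrix, spectral curve, elliptic soliton, Manakov system, vector Kundu-Eckhaus equation

\section*{Introduction}

Coupled nonlinear waves are often described by the Manakov system \cite{Man}
\begin{equation} \label{eq.Man}
i\partial_z\bp=-\partial_t^2\bp+2(\bp^t\bq)\bp,\qquad \bq=S\bp^\ast,
\end{equation}
where $\bp^t=(p_1,\dots,p_N)$, $S=\diag(\sigma_1,\dots,\sigma_N)$ and $\sigma_j=\pm1$. For $N=2$, Smirnov and Caplieva \cite{SC} included it in the family
\begin{equation} \label{eq.KE}
i\partial_{z}\bp=-\partial_t^2 \bp+2i\alpha(\bp^t\bq)\partial_t\bp+\left(2\bp^t\bq-\alpha^2(\bp^t\bq)^2+2i\alpha\bp^t\partial_t\bq\right)\bp,\qquad \alpha\in\bbR,
\end{equation}
which is a vector form of the Kundu-Eckhaus equation \cite{Kundu}. They found three families of travelling waves in Jacobi functions and enlarged them by constant linear transformations. Other elliptic travelling waves of \eqref{eq.Man} come from the Lam\'e and Treibich-Verdier potentials \cite{CEEK}. General finite-gap solutions are written in theta functions \cite{EEI}, and they reduce to elliptic functions only under transcendental conditions on the spectral curve. For $N=1$, the elliptic finite-gap potentials were characterized in \cite{GW}.

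It is natural to ask what part of all periodic solutions can be reached by elliptic ones. The density results known to us concern finite-dimensional spaces of curves. Curves of elliptic Korteweg-de Vries solitons are dense among complex hyperelliptic curves \cite{CPP}, and Calogero-Moser curves are dense among all pointed curves \cite{GK}. Closest to our problem is the work of Abenda \cite{Ab}, based on a theorem of McKean and van Moerbeke \cite{MvM}. She approximates closed geodesics on ellipsoids by doubly periodic ones with the same real period; her curves are hyperelliptic and have only real branch points. In spaces of functions, finite-gap potentials are known to be dense for $N=1$ \cite{GrK}. The periodic spectral problem for $N=2$, $S=I$ is studied in \cite{Kor}.

We show that elliptic solutions reach all periodic solutions. Let $H^s$ denote the Sobolev space of $2\pi$-periodic functions, where $s\ge1$ is an integer.

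\begin{theorem} \label{th.1}
Let $N\ge1$ and $S$ be arbitrary, $\bp^0\in H^s$ and $\varepsilon>0$. For every sufficiently large integer $g$ there is a number $\omega_g$ such that, for every real $\omega\ge\omega_g$, system \eqref{eq.Man} has a solution with the following properties:
\begin{enumerate}
\item $\bp(t,z)$ and $\bq(t,z)$ extend meromorphically to $\bbC^2$ and are regular on $\bbR^2$;
\item they have the periods $2\pi$ and $i\omega$ in $t$;
\item the functions $p_j$ are linearly independent, and the solution is finite-gap, with a connected $(N+1)$-sheeted spectral curve of genus $g$;
\item $\|\bp(\cdot,0)-\bp^0\|_{H^s}<\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{th.2}
Let $s\ge2$. Every solution to \eqref{eq.KE} in $C([-z_0,z_0];H^s)$ is a limit in this space of solutions that are real-analytic on $\bbR^2$ and for which all $p_iq_j$ and $\partial_tp_j/p_j$ are elliptic functions of $t$. For $\alpha=0$ the functions $p_j$ themselves can be taken elliptic.
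\end{theorem}

As far as we know, these statements are new even for $N=1$. There are two main difficulties. First, we need the nondegeneracy of a period map on curves that have many sheets, may have non-real branch points, and must keep the real period. Second, rational periods give only elliptic functions of the second kind, whose multipliers are far from $1$. We overcome both difficulties by opening very small gaps at large values of the spectral parameter.

The paper has four sections. In section 1 we study the monodromy matrix and introduce coordinates in which gaps are opened and closed independently. In section 2 we describe the curves of finite-gap potentials and express ellipticity through the periods of a harmonic function. In section 3 we follow these periods as gaps open, and prove Theorem~\ref{th.1}. In section 4 we pass to equation \eqref{eq.KE}.

\section{The monodromy matrix and its asymptotics}

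Up to a scalar exponential factor in $\Psi$, the first equation of the Lax pair of \eqref{eq.Man} is
\begin{equation} \label{lax}
i\Psi_t+U\Psi=0,\quad U=-\lambda E+Q,\quad E=\diag(1,0,\dots,0),\quad Q=\begin{pmatrix}0&\bp^t\\-\bq&0\end{pmatrix}.
\end{equation}
Any pair $(\bp,\bq)\in H^s\times H^s$ will be called a potential, and a real potential if $\bq=S\bp^\ast$. Let $Y(t,\lambda)$ be the fundamental matrix with $Y(0,\lambda)=I$, and let $M(\lambda)=Y(2\pi,\lambda)$. Then $\det M=e^{-2\pi i\lambda}$. The spectral curve is given by
\begin{equation} \label{curve}
F(\lambda,k)=\det\left(M(\lambda)-e^{-2\pi ik}I\right)=0,\qquad k\in\bbC/\bbZ.
\end{equation}
For real potentials $M(\bar\lambda)^\dag\Sigma M(\lambda)=\Sigma$, where $\Sigma=\diag(1,-S)$. Hence the curve has the involution $\tau(\lambda,k)=(\bar\lambda,\bar k)$. We denote by $\Dd(\lambda)$ the discriminant of the characteristic polynomial of $M$, and put
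\[
\wh M=e^{2\pi i\lambda/(N+1)}M,\qquad \Delta=\Tr\wh M,\qquad \Gg=\av{\bq\bp^t},
\]
where $\av{\cdot}$ is the mean over the period.

Call $\bp$ \emph{rough} if no nontrivial linear combination of its components belongs to $H^{s+1}(0,2\pi)$. Rough functions are dense: add to the components of a smooth function small elements of $H^s\setminus H^{s+1}$ with disjoint supports inside $(0,2\pi)$. So we may assume that $\bp^0$ is rough. Then $S\Gg$ is positive definite.

As noted in \cite{SC}, the transformations $\bq\to T\bq$, $\bp\to(T^t)^{-1}\bp$ with $TST^\dag=S$ preserve the equation and the curve. They also preserve the periods. By simultaneous diagonalization of the Hermitian forms $S\Gg$ and $S$, one of them makes $\Gg$ diagonal. After a small rescaling of the components we may therefore assume that, for $\bp^0$,
\[
\Gg=\diag(\beta_1^0,\dots,\beta_N^0),\qquad \beta_j^0\ \text{real, nonzero and distinct}.
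\]

\subsection{Large values of the spectral parameter}

Write $e_l=e^{-ilt}$, $\bp=\sum\bp_le_l$, $\bq=\sum\bq_le_{-l}$. Let $\Ww$ be the complex ball of small radius $\delta$ about $(\bp^0,\bq^0)$. Choose an integer $K\ge\delta^{-4}$ such that the part of $\bp^0$ with frequencies $\abs{l}>K$ has norm at most $\delta$, and put $R=K+1/2$. The constants in this subsection do not depend on $\delta$ and $K$. For a potential in $\Ww$, let $\beta_j$ and $\pi_j$ be the eigenvalues and spectral projectors of $\Gg$.

The next lemma is a vector version of the adapted Fourier coefficients used for scalar operators in \cite{DM,Po}. For $N=2$, $S=I$, the leading terms of \eqref{k.as} in sectors are in \cite{Kor}.

\begin{lemma} \label{l.as}
If $\delta$ is small enough, the following statements hold on $\Ww$.

(a) For $\abs\lambda\ge R$, $\dist(\lambda,\bbZ)\ge1/8$, equation \eqref{curve} has the simple roots
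\begin{equation} \label{k.as}
k_j=\beta_j\lambda^{-1}+O(\lambda^{-2})\quad(1\le j\le N),\qquad k_0=\lambda-k_1-\dots-k_N.
\end{equation}
The spectral projectors $\Pi_a(t,\lambda)$ of $YMY^{-1}$ equal $\Pi_a^\infty+O(\lambda^{-1})$, where $\Pi_0^\infty=E$ and $\Pi_j^\infty=0\oplus\pi_j$.

(b) There are holomorphic functions $\gamma_{m,j}$, $\wt\gamma_{m,j}$ $(\abs m>K$, $1\le j\le N)$ such that replacing the Fourier coefficients $p_{m,j}$, $q_{m,j}$ by them maps the ball of radius $\delta/2$ biholomorphically onto an open subset of $H^s\times H^s$. This map and its inverse preserve reality.

(c) The zeros of $\Dd$ in the disc $\abs{\lambda-m}\le1/4$, $\abs m>K$, form $N$ disjoint pairs, called the gaps $(m,j)$. If $\gamma_{m,j}=\wt\gamma_{m,j}=0$, the gap is a double zero, at which $M$ is diagonalizable and two holomorphic eigenvalues cross with different derivatives. If the potential is real and $\gamma_{m,j}\ne0$, the gap consists of two simple zeros at the distance $(4+O(\delta))\abs{\gamma_{m,j}}$.

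(d) The functions $\Delta'$ and $\Delta''$ have no common zeros in $\abs\lambda\ge R$.
\end{lemma}

\begin{proof}
Let $D=i\partial_t$. A Bloch solution $e^{-ikt}(\psi,\chi)$ with periodic $\psi$, $\chi$ satisfies
\begin{equation} \label{bloch}
(D+k-\lambda)\psi+\bp^t\chi=0,\qquad \bq\psi-(D+k)\chi=0.
\end{equation}
We consider the nonresonant region, where $\lambda$ is as in (a) and $\abs k\le1/16$, and the resonant regions $\abs{\lambda-m}\le1/4$, $\abs k\le1/2$. Let $A_2$ be the inverse of $D+k$ on the modes $l\ne0$, with $A_2e_0=0$. Let $A_1$ be the inverse of $D+k-\lambda$; in a resonant region we put $A_1e_m=0$.

For the retained modes $(1+\abs l)\abs{l+k-\lambda}\ge c\abs\lambda$. Hence $A_1:H^n\to H^{n-1}$ has norm $O(\lambda^{-1})$. By the Cauchy-Schwarz inequality, so does $A_1:H^1\to L^\infty$. The operator $W=\bp^tA_2\bq$ is bounded from $H^{n-1}$ to $H^n$ for $n=1,s$. Therefore
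\[
Z=(1+WA_1)^{-1}=1+O(\lambda^{-1})\quad\text{in $H^1$ and in $H^s$}.
\]
Put $\by=\av\chi$, and put $x=\av{e_{-m}\psi}$ in a resonant region and $x=0$ otherwise. The retained modes of \eqref{bloch} give
\begin{equation} \label{psi.chi}
\psi=xe_m-A_1Z(xWe_m+\bp^t\by),\qquad \chi=\by+A_2\bq\psi.
\end{equation}
In the nonresonant region the remaining equation is $(B-k)\by=0$. In a resonant region it is
\begin{equation} \label{red}
\begin{pmatrix}m+k-\lambda+a&\bb^t\\ \bc&B-k\end{pmatrix}\begin{pmatrix}x\\ \by\end{pmatrix}=0.
\end{equation}
Here
\begin{align*}
a&=\av{e_{-m}ZWe_m}=m^{-1}\Tr\Gg+O(m^{-2}),& \bb&=\av{e_{-m}Z\bp}=\bp_m+O(\abs m^{-s-1}),\\
B&=-\av{\bq A_1Z\bp^t}=\lambda^{-1}\Gg+O(\lambda^{-2}),& \bc&=\av{\bq(1+A_1W)^{-1}e_m}=\bq_m+O(\abs m^{-s-1}).
\end{align*}
The estimate of $\bb$ follows from that of $Z$, and the estimate of $\bc$ follows by transposition. Replacing $Z$ by $1$ changes $a$ and $B$ by $O(\lambda^{-2})$ and leaves the sums $\sum_{l\ne m}\bp_l^t\bq_l/(m-l+k)$ and $\sum\bq_l\bp_l^t/(\lambda-k-l)$. Replacing their denominators by $\lambda$ costs $O(\lambda^{-2})\sum(1+\abs l)^2\abs{\bp_l}\abs{\bq_l}$. This proves the estimates of $a$ and $B$.

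(a) Rouch\'e's theorem gives $k_1,\dots,k_N$, and $\det M$ gives $k_0$. By \eqref{psi.chi}, the periodic factor of the $j$-th Bloch solution is $(0,\by_j)+O(\lambda^{-1})$, where $\Gg\by_j=\beta_j\by_j$. The adjoint system is \eqref{lax} with $(\lambda,\bp,\bq)$ replaced by $(-\lambda,\bq,\bp)$, so the same estimate holds for left eigenvectors. This gives $\Pi_j$, and $\Pi_0=I-\sum\Pi_j$.

(b) By Rouch\'e's theorem, the determinant of \eqref{red} has $N+1$ roots in $\abs k<1/2$. For $\abs{\lambda-m}\ge1/8$ they are simple. By analyticity of their symmetric functions, they are the roots of \eqref{curve}, with multiplicities, in the whole disc. Put $k=\varkappa/m$, $\lambda=m+\mu/m$ and $\beta^0=\sum\beta^0_j$. Multiplied by $m$, the matrix \eqref{red} becomes
\[
\diag(\varkappa-\mu+\beta^0,\ \beta_1^0-\varkappa,\ \dots,\ \beta_N^0-\varkappa)+O(\delta).
\]
Thus multiple roots occur only near the points $(\mu,\varkappa)=(\beta^0+\beta_j^0,\beta_j^0)$. By Rouch\'e's theorem each of these points accounts for two zeros of $\Dd$. In a fixed small bidisc about the $j$-th point we eliminate the unknowns $y_i$, $i\ne j$. What remains is a matrix $\left(\begin{smallmatrix}\xi&b\\ c&\eta\end{smallmatrix}\right)$ with
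\begin{gather*}
\xi=\varkappa-\mu+\beta^0+O(\delta),\qquad \eta=\beta_j^0-\varkappa+O(\delta),\\
b/m=p_{m,j}+O(\delta\abs{\bp_m}+\abs m^{-s-1}),\qquad c/m=q_{m,j}+O(\delta\abs{\bq_m}+\abs m^{-s-1}).
\end{gather*}
In particular $b,c=O(\delta)$. By Cauchy's estimates, $\xi$ and $\eta$ are coordinates in a smaller bidisc and have one common zero. We define $\gamma_{m,j}$ and $\wt\gamma_{m,j}$ as the values of $b/m$ and $c/m$ at this zero.

The map in (b) differs from the identity by $O(\delta^2+K^{-1/2})=O(\delta^2)$ on $\Ww$. So on the ball of radius $\delta/2$ its derivative is $1+O(\delta)$, and it is biholomorphic there. For real potentials and real $\lambda,k$, system \eqref{bloch} becomes Hermitian when its second equation is multiplied by $S$. The eliminations preserve this property. Hence the common zero of $\xi,\eta$ is real and $\wt\gamma_{m,j}=\sigma_j\gamma_{m,j}^\ast$. The map thus commutes with the real involution, and so does its inverse.

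(c) In the bidisc the curve is $f=\xi\eta-bc=0$. With $r=\abs\xi+\abs\eta$ we have $b=m\gamma_{m,j}+O(\delta r)$ and $c=m\wt\gamma_{m,j}+O(\delta r)$. If both coefficients vanish, then $f=\xi\eta+O(\delta r^2)$. This is a node whose branches are graphs over $\mu$ with slopes $1+O(\delta)$ and $O(\delta)$. The $2\times2$ matrix vanishes at the node, so there are two independent Bloch solutions.

Now let $\abs{\gamma_{m,j}}=\abs{\wt\gamma_{m,j}}\ne0$. On the curve $f_\varkappa=0$ we have $\eta=\xi+O(\delta(r+\abs{m\gamma_{m,j}}))$ and $d\mu/d\xi=-2+O(\delta)$. On this curve
\[
f=\xi^2-m^2\gamma_{m,j}\wt\gamma_{m,j}+O\left(\delta(\abs\xi^2+\abs{m\gamma_{m,j}}^2)\right).
\]
By Rouch\'e's theorem its zeros are $\xi=\pm m(\gamma_{m,j}\wt\gamma_{m,j})^{1/2}(1+O(\delta))$, which proves (c).

(d) By \eqref{k.as}, the maximum principle and Cauchy's estimates, $\Delta$ and its first two derivatives agree with those of $e^{-2\pi iN\lambda/(N+1)}+Ne^{2\pi i\lambda/(N+1)}$ up to $O(\lambda^{-1})$ times the larger exponential. The two exponents are distinct and nonzero. Hence $\abs{\Delta'}+\abs{\Delta''}$ is bounded below by a positive multiple of the larger exponential.
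\end{proof}

\subsection{Bounded values of the spectral parameter}

\begin{lemma} \label{l.gen}
Arbitrarily close to $\bp^0$ there is a nonempty open set $\Uu$ of real potentials for which $\Dd$ and $\Delta'$ have only simple zeros in $\abs\lambda\le R$.
\end{lemma}

\begin{proof}
The property is open, so one potential is enough. We first show that for each $\lambda$ the map
\[
(\bp,\bq)\mapsto\wh M(\lambda+\epsilon)\in SL_{N+1}(\bbC[\epsilon]/\epsilon^3)
\]
is a submersion at the rough potential. A variation $\dot Q$ gives $\wh M^{-1}\dot{\wh M}=i\int_0^{2\pi}Y^{-1}\dot QY\,dt$. A covector that annihilates the image therefore corresponds to a traceless solution $X_0+\epsilon X_1+\epsilon^2X_2$ of
\[
\partial_tX_n=i[U,X_n]-i[E,X_{n-1}],\qquad X_{-1}=0,
\]
in which $X_2$ commutes with $E$ for $0\le t\le2\pi$. Suppose that $X_n$ commutes with $E$. The diagonal blocks of the equation show that $X_n=\diag(x,X')$ is constant. The off-diagonal blocks give $[Q,X_n]=[E,X_{n-1}]\in H^{s+1}(0,2\pi)$. By roughness $X'=xI$, so $X_n=0$ and $X_{n-1}$ commutes with $E$. Thus all $X_n$ vanish.

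The jets for which $\Dd=\Dd'=0$ form an algebraic set of codimension at least two, because the differential of the discriminant does not vanish at a general point of its zero set in $SL_{N+1}$. The same holds for $\Delta'=\Delta''=0$. Indeed, these two conditions are independent unless $\wh M(\lambda)$ is scalar, and scalar matrices have codimension at least three.

By compactness there is a finite-dimensional space $V$ of real variations such that the jet map on $V_\bbC\times\bbC$ is a submersion near $\{0\}\times\{\abs\lambda\le R\}$. The preimage of the excluded jets has complex dimension less than $\dim_\bbC V_\bbC$. Its projection to $V_\bbC$ lies in countably many local complex hypersurfaces, so it meets $V$ in a set of measure zero.
\end{proof}

We fix such a set $\Uu$ inside the ball of Lemma~\ref{l.as}(b). It suffices to find the initial values required by Theorem~\ref{th.1} in $\Uu$.

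\section{Finite-gap potentials and their periods}

\subsection{The compact spectral curve}

A gap $(m,j)$ is \emph{open} if $\gamma_{m,j}\ne0$. A potential in $\Uu$ is \emph{finite-gap} if only finitely many gaps are open. By Lemma~\ref{l.as}(b), such potentials are dense in $\Uu$. Fix one of them. The nearby real potentials with the same closed gaps form a manifold $X$, with complexification $X_\bbC$, of dimension
\[
2d,\qquad d=N(2K+1)+\#\{\text{open gaps}\}.
\]
This subsection applies to all potentials in $X_\bbC$.

At a closed gap $\lambda_\ast$, the restriction of $M$ to the corresponding spectral subspace is a constant scalar plus $(\lambda-\lambda_\ast)M_1(\lambda)$, where $M_1(\lambda_\ast)$ has distinct eigenvalues. Hence the projectors are holomorphic there. By the maximum principle, the estimates of Lemma~\ref{l.as}(a) hold for all large $\lambda$. So $k_0-\lambda$, $k_j$ and $\Pi_a$ are holomorphic at infinity. The normalization of \eqref{curve} is thus completed to a compact curve $\Gamma$ by $N+1$ unramified points $P_0,\dots,P_N$. For real potentials $\tau$ fixes these points.

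The curve is connected. Indeed, on a component without $P_0$ the function $e^{-2\pi ik}$ would be holomorphic and hence constant, although $\beta_j\ne0$. The branch points are the simple zeros of $\Dd$. Thus they are simple, $dk\ne0$ at the ramification points, and the monodromy group, being transitive and generated by transpositions, is the full symmetric group.

On a large circle $\abs\lambda=n+1/2$, formula \eqref{k.as} gives
\[
\Dd=\mathrm{const}\cdot\lambda^{-N(N-1)}(e^{-2\pi i\lambda}-1)^{2N}(1+o(1)).
\]
Counting zeros and removing the closed gaps, we find $2d-N(N-1)$ branch points. By the Riemann-Hurwitz formula, the genus $g$ of $\Gamma$ satisfies
\begin{equation} \label{genus}
2d=2g+N+N^2.
\end{equation}

If $f$ is holomorphic on the part of $\Gamma$ above an open subset of the $\lambda$-sphere, then the matrix
\[
M_f(\lambda)=\sum_af_a(\lambda)\Pi_a(0,\lambda)
\]
is holomorphic on that subset; the subscript $a$ marks the sheet. Only the branch points need checking. Near a ramification point $f=f^{(0)}(\lambda)+f^{(1)}(\lambda)e^{-2\pi ik}$ with holomorphic coefficients, so the two singular terms add up to $f^{(0)}+f^{(1)}M$ times a holomorphic projector.

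Put $\Xi_0(\lambda)=\sum_a\Pi_a(0,\lambda)\Pi_a^\infty$. Then, for real $t$,
\begin{equation} \label{Xi.t}
Y(t,\lambda)\Xi_0(\lambda)e^{i\lambda tE}=I+O(\lambda^{-1}),\qquad\lambda\to\infty.
\end{equation}
To see this, use a basis in which $\Gg$ is diagonal. The $a$-th column of $Y\Xi_0$ lies in the image of $\Pi_a(t,\lambda)$, so its entries are $O(\lambda^{-1})$ relative to the diagonal entry $c_a$. Equation \eqref{lax} gives $\partial_tc_a=(-i\lambda\delta_{a0}+O(\lambda^{-1}))c_a$, and \eqref{Xi.t} follows. By uniqueness of the Birkhoff factorization, \eqref{Xi.t} shows that $M$ determines $Y$, and hence the potential.

\subsection{A condition for ellipticity}

For a potential in $X$, let $h$ be the real harmonic function on $\Gamma\setminus P_0$ such that $h-\re\lambda\to0$ at $P_0$. It is $\tau$-invariant, so the class $[*dh]\in H^1(\Gamma,\bbR)$ is anti-invariant. The next lemma refines a criterion that goes back to Krichever \cite{Kr}; compare \cite{GK}.

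\begin{lemma} \label{l.ell}
The solution to \eqref{eq.Man} with a finite-gap initial value is meromorphic on $\bbC^2$, regular on $\bbR^2$ and $2\pi$-periodic in $t$. It also has the period $i\omega$, $\omega>0$, if
\begin{equation} \label{cond}
\omega[*dh]\in4\pi H^1(\Gamma,\bbZ),\qquad h(P_1)=\dots=h(P_N)=0.
\end{equation}
\end{lemma}

\begin{proof}
We use the dressing method \cite{ZS,SW}. On a large circle consider the factorization
\begin{equation} \label{fact}
\Xi_0(\lambda)e^{i(\lambda t+\lambda^2z)E}=\Yy^{-1}\Xi,
\end{equation}
where $\Yy$ is holomorphic and invertible inside the circle, and $\Xi=I+\Xi_1\lambda^{-1}+\dots$ outside it. The standard facts are these. The factorization is unique, it exists off the zero set of a nonzero entire function of $(t,z)$, and its factors are meromorphic in $(t,z)$. The matrix $Q=[E,\Xi_1]$ solves the Manakov system for the pair $(\bp,\bq)$, and $\Yy$ is the fundamental matrix of its Lax pair. By \eqref{Xi.t}, at $z=0$ we recover the given potential.

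Let $f$ be holomorphic and nonzero on $\Gamma\setminus P_0$, with $f(P_j)=1$ for $j\ge1$ and $fe^{i\lambda T}\to1$ at $P_0$. Then $M_f$ is entire and invertible, and $M_f\Xi_0=\Xi_0e^{-i\lambda TE}C(\lambda)$, where $C=I+O(\lambda^{-1})$ commutes with $E$. Hence the factors of \eqref{fact} at $(t-T,z)$ are $\Yy M_f^{-1}$ and $\Xi C^{-1}$. So $Q$ has the period $T$.

For $T=2\pi$ take $f=e^{-2\pi ik}$. Under \eqref{cond}, the function $f_0=\exp\left(\frac\omega2\int(dh+i*dh)\right)$ is single-valued. Normalize it by $f_0e^{-\omega\lambda/2}\to1$ at $P_0$. Then $f_0\circ\tau=\bar f_0$ and $\abs{f_0}=e^{\omega h/2}$, so $f_0(P_j)=\pm1$. Thus $f=f_0^2$ gives $T=i\omega$.

It remains to exclude real singularities. The periodic Cauchy problem for \eqref{eq.Man} is globally well posed in every $H^n$, $n\ge0$. This is Bourgain's theorem \cite{Bo}: its proof uses only a trilinear estimate and conservation of the $L^2$ norm, and here the norm of each $p_j$ is conserved for any $S$. Take the Lax fundamental matrix $\Yy$ of the global smooth solution and define $\Xi$ on the circle by \eqref{fact}. Then $\det\Xi=\det\Xi_0$. Consider the real $z$ for which, at all real $t$, the matrix $\Xi$ extends holomorphically outside the circle with $\Xi(\infty)=I$. This set contains $0$ and is closed. It is also open. Indeed, near such a $z$ the meromorphic solution is regular for all real $t$ by periodicity, and it coincides with the smooth solution by uniqueness for the Cauchy problem. So the set is $\bbR$.
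\end{proof}

\subsection{Variation of the periods}

Since $\tau$ reverses orientation, its invariant and anti-invariant subspaces in $H^1(\Gamma,\bbR)$ are $g$-dimensional, isotropic and dual to each other under the intersection form. Choose cycles $a_1,\dots,a_g$ of the form $c-\tau c$ that avoid the ramification points and the points $P_a$ and form a basis of the anti-invariant real homology. For a harmonic function $u$ put
\[
\per u=\left(\oint_{a_1}*du,\dots,\oint_{a_g}*du;\ u(P_1),\dots,u(P_N)\right).
\]
We identify the first $g$ entries with an anti-invariant cohomology class. The \emph{period map} is the smooth map
\[
\Pp=\per h:\ X\to\bbR^{g+N}.
\]

Let $\Hh$ be the real space of differentials $\theta$ with $\tau^\ast\theta=\bar\theta$ that are holomorphic except for at most simple poles at $P_0,\dots,P_N$. It has dimension $g+N$. The residues of $\theta$ are real, so $\re\theta$ defines an invariant class in $H^1(\Gamma,\bbR)$. A holomorphic differential with purely imaginary periods is zero. Hence the formula
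\[
\ell_\theta(\xi;\nu)=\frac1{2\pi}\,\xi\cdot[\re\theta]-\sum_{j=1}^N\nu_j\res_{P_j}\theta
\]
identifies $\Hh$ with the dual space of $\bbR^{g+N}$.

For a tangent vector $v$ to $X$, a dot will denote the derivative along $v$ at fixed $\lambda$. Put
\[
\theta_v=\dot k\,d\lambda=-\dot F\,d\lambda/F_k.
\]
The second expression is regular at the smooth points of \eqref{curve}. The first is regular at the closed gaps, and by \eqref{k.as} it has at most simple poles at the points $P_a$. Therefore $\theta_v\in\Hh$.

\begin{lemma} \label{l.var}
On a dense subset of $X$ the map $v\mapsto\theta_v$ is onto $\Hh$. Everywhere on $X$,
\begin{equation} \label{sym}
\ell_{\theta_{v'}}(d\Pp\,v)=\ell_{\theta_v}(d\Pp\,v').
\end{equation}
\end{lemma}

\begin{proof}
The variation $\dot F$ is a polynomial of degree at most $N$ in $e^{-2\pi ik}$, so $\theta_v=0$ is equivalent to $\dot F=0$. Outside a proper analytic subset of $X_\bbC$, the map that assigns $F$ to a potential has constant rank. Let $\mathcal L$ be one of its local level manifolds. On $\mathcal L$ the curve $\Gamma$ is fixed.

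The action $f\mapsto M_f$ presents the trivial bundle of rank $N+1$ on the sphere as the direct image of a line bundle on $\Gamma$. This is the usual spectral correspondence \cite{DoM}, and it gives a holomorphic map $\mathcal L\to\mathrm{Pic}\,\Gamma$. An isomorphism between two of these line bundles is an automorphism of the trivial bundle, that is, a constant matrix that intertwines all $M_f$. This matrix commutes with $\Pi_0^\infty=E$. Since $M$ determines the potential, the two potentials lie in one orbit of $GL_N$. Hence $\dim\mathcal L\le g+N^2$. By \eqref{genus}, the rank is at least $g+N$, which proves the first claim.

The function $\dot h$ is single-valued and harmonic away from the ramification points. Moreover $\dot h(P_0)=0$ and $\per\dot h=d\Pp\,v$. Near a ramification point write $h=\re\Theta$ and use $k$ as a coordinate. Then $\dot\Theta-\dot k\,d\Theta/dk$ is regular. The real part of Riemann's bilinear relation for $d\dot\Theta$ and $\theta\in\Hh$ gives
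\[
\ell_\theta(d\Pp\,v)=\re\sum_{d\lambda=0}\res\dot\Theta\,\theta
=\re\sum_{d\lambda=0}\res\frac{\theta_v\,\theta\,d\Theta}{d\lambda\,dk}.
\]
This expression, a form of the Donagi-Markman cubic \cite{DoM}, is symmetric in $\theta_v$ and $\theta$.
\end{proof}

\section{Elliptic solutions}

\subsection{Opening of small gaps}

Let $x$ range over a small compact subset of $X$. Choose a fixed number of closed gaps $(m_n,j_n)$, where the $\abs{m_n}$ are large and the $m_n$ differ from each other by at least $2$. Put $L=1+\max\abs{m_n}$. Define a real potential $\wt x$ by giving positive values $\gamma_n$ to the coordinates $\gamma_{m_n,j_n}$ and keeping the other coordinates. We assume that $\gamma=\max\gamma_n\le e^{-10L}$.

The potential and the old branch points move by $O(L^s\gamma)$. By Lemma~\ref{l.as}(c), new branch points $\lambda_n\pm\epsilon_n$ appear, where $\lambda_n$ is real, $\abs{\lambda_n-m_n}\le1/4$ and $\gamma_n\le\abs{\epsilon_n}\le3\gamma_n$. Let $\Gamma'$ be the covering that has only the displaced old branch points. The new spectral curve $\wt\Gamma$ is obtained from $\Gamma'$ by cutting the sheets $0$ and $j_n$ along $[\lambda_n-\epsilon_n,\lambda_n+\epsilon_n]$ and gluing them crosswise. Each cut adds one handle. The cycles $a_i$ and the circles $\abs{\lambda-\lambda_n}=1/4$ on sheet $0$ form a basis of the new anti-invariant homology. We write the new period map as $(\wt\Pp,2\pi\wt J_1,2\pi\wt J_2,\dots)$, where $\wt\Pp\in\bbR^{g+N}$ and $2\pi\wt J_n$ is the period on the $n$-th circle.

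Let $h'$ be the function $h$ of $\Gamma'$. Let $P_n^+$ and $P_n^-$ be the points above $\lambda_n$ on the sheets $0$ and $j_n$. Let $G_n$ be the harmonic function on $\Gamma'$ with the singularities $\pm\log\abs{\lambda-\lambda_n}$ at $P_n^\pm$ and with $G_n(P_0)=0$. If $\chi_a$ are fixed cut-off functions equal to $1$ near $P_a$, then
\[
G_n=(\chi_0-\chi_{j_n})\log\abs{\lambda^{-1}-\lambda_n^{-1}}+\log\abs{\lambda_n}+O(1).
\]
The remainder is bounded in $C^1$, since it vanishes at $P_0$ and has a uniformly bounded Laplacian. Consequently
\begin{equation} \label{G.as}
\oint_{a_i}*dG_n=O(1),\qquad G_n(P_j)=(1+\delta_{jj_n})\log\abs{m_n}+O(1)\quad(j\ge1).
\end{equation}
Put $c_{nl}=G_l(P_n^+)-G_l(P_n^-)$, where for $l=n$ the singular terms $\pm\log\abs{\lambda-\lambda_n}$ are removed. Then $c_{nl}=O(\log L)$. Since $h'(P_n^+)-h'(P_n^-)=m_n+O(1)$, the linear system
\begin{equation} \label{J}
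2J_n\log\frac2{\abs{\epsilon_n}}=h'(P_n^+)-h'(P_n^-)+\sum_lc_{nl}J_l
\end{equation}
is diagonally dominant, and its solution satisfies $\abs{J_n}\le1$. One may think of $J_n$ as the current through a thin neck, as in \cite{GKN}. We need an estimate that remains valid when the necks approach the points $P_a$.

\begin{lemma} \label{l.neck}
Uniformly in $x$ and in the numbers $m_n$,
\begin{equation} \label{neck}
\wt\Pp=\Pp(x)+\sum_nJ_n\per G_n+O(\gamma^{1/3}),\qquad \wt J_n=J_n+O(\gamma^{1/3}).
\end{equation}
\end{lemma}

\begin{proof}
On the $n$-th neck use the coordinate $\zeta$ given by $\lambda-\lambda_n=\epsilon_n(\zeta+\zeta^{-1})/2$, with $\abs\zeta>1$ on sheet $0$. On the two annuli $\sqrt\gamma\le\abs{\lambda-\lambda_n}\le4\sqrt\gamma$ we have
\[
\log\abs\zeta=\pm\left(\log\abs{\lambda-\lambda_n}+\log(2/\abs{\epsilon_n})\right)+O(\gamma).
\]
By \eqref{J}, there is a constant $C_n$ such that on both annuli the functions $C_n+J_n\log\abs\zeta$ and $h'+\sum J_lG_l$ differ by $O(L\sqrt\gamma)$. Their difference is harmonic and has zero flux. Join these functions by a cut-off in $2\sqrt\gamma\le\abs{\lambda-\lambda_n}\le3\sqrt\gamma$. We get a function $u$ on $\wt\Gamma$ whose Laplacian is supported in the annuli, is $O(L/\sqrt\gamma)$ there, and has zero integral over each annulus.

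Let $\wt h$ be the function $h$ of $\wt\Gamma$. The difference $w=\wt h-u$ is smooth on $\wt\Gamma$, vanishes at $P_0$, and satisfies $\int\abs{\nabla w}^2=\int w\,\nabla^2u$. On each annulus we may subtract from $w$ its mean value. Poincar\'e's inequality then gives $\|\nabla w\|_{L^2}=O(L\sqrt\gamma)$.

In a fixed smooth metric on $\Gamma'$, our cycles and suitable paths from $P_0$ to $P_j$ have bounded length and stay at a distance at least $cL^{-2}$ from the annuli and the cuts. The function $w$ is harmonic there, so on these cycles and paths $\abs{\nabla w}=O(L^3\sqrt\gamma)=O(\gamma^{1/3})$. Finally, $\per h'=\Pp(x)+O(L^s\gamma)$, because $\per h$ depends smoothly on the branch points.
\end{proof}

We will combine \eqref{neck} with the following consequence of the theorems of Brouwer and Sard.

\smallskip
$(\ast)$ Let smooth maps from a ball in $\bbR^n$ to $\bbR^n$ converge uniformly to a map that is a local diffeomorphism at the centre. Then their images eventually contain a fixed neighbourhood of the limiting image of the centre. In particular, they eventually have points of rank $n$.

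\subsection{Nondegeneracy of the period map}

\begin{lemma} \label{l.sub}
For every sufficiently large $g$ there is a finite-gap potential of genus $g$ in $\Uu$ at which $\Pp$ is a submersion.
\end{lemma}

\begin{proof}
First we open one fixed gap $(m,j)$ with large $m>0$. While it is closed, its position $\lambda_{m,j}$ is determined by $k_0-k_j=m$. Let $P^\pm$ and $G$ be the corresponding points and function on $\Gamma$. Put $\Bb(x)=\per G$ and $c(x)=(h(P^+)-h(P^-))/2$, so that $c(x)\ne0$. Take $\gamma=e^{-1/(\epsilon y)}$ with $1\le y\le2$, and let $\epsilon\to+0$. Then \eqref{J} and \eqref{neck} give, uniformly in $(x,y)$,
\begin{equation} \label{one}
\wt\Pp=\Pp(x)+\wt J\,\Bb(x)+o(\epsilon),\qquad \wt J=\epsilon yc(x)+o(\epsilon).
\end{equation}

Among all finite-gap potentials in $\Uu$, choose a potential $x_0$ for which the corank $g+N-r$ is least, where $r$ is the rank of $d\Pp$. Then the rank is constant near $x_0$ in $X$. By Lemma~\ref{l.var} we may assume that $v\mapsto\theta_v$ is onto at $x_0$.

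Suppose that $r<g+N$. Choose a functional $\ell\ne0$ that vanishes on the image of $d\Pp$ at $x_0$, and a vector $v$ with $\ell=\ell_{\theta_v}$. By \eqref{sym}, $d\Pp\,v=0$. We claim that
\begin{equation} \label{claim}
\ell(d\Bb\,v)\ne0\quad\text{for some gap $(m,j)$ with large $m$}.
\end{equation}

Let $\theta=\phi\,d\lambda\in\Hh$ be the differential, depending on $x$, for which $\ell_\theta=\ell$. Its residues and the periods of its real part do not depend on $x$. At $x_0$ we have $\phi=\dot k$. For large positive $\lambda$, let $I_j(\lambda)$ be the integral of $\re\theta$ from the point above $\lambda$ on sheet $j$ to the point above $\lambda$ on sheet $0$. The reciprocity law for differentials of the third kind gives
\[
\ell(\Bb)=-I_j(\lambda_{m,j})+\mathrm{const}.
\]
The constant is a fixed combination of periods of $\re\theta$, so it does not depend on $x$. Let a prime denote $d/d\lambda$. We have $I_j'=\phi_0-\phi_j$ and $\dot\lambda_{m,j}=-(\phi_0-\phi_j)/(k_0'-k_j')$. Therefore
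\[
-\ell(d\Bb\,v)=\left[\dot I_j-\frac{(\phi_0-\phi_j)^2}{k_0'-k_j'}\right]_{\lambda=\lambda_{m,j}}.
\]
Since the residues are fixed, $\dot\phi_a=O(\lambda^{-2})$, and the expression in brackets is analytic at infinity. If \eqref{claim} fails, this expression vanishes identically. We differentiate it and continue analytically, using the full symmetric monodromy group. For all sheets $a\ne b$ we get
\begin{equation} \label{ab}
\dot\phi_a-\dot\phi_b=\left(\frac{(\phi_a-\phi_b)^2}{k_a'-k_b'}\right)'.
\end{equation}

Let us show that the ratio $\rho=(\phi_a-\phi_b)/(k_a'-k_b')$ does not depend on the pair of sheets. For $N=1$ there is only one pair. Otherwise take three sheets, and let $u_1,u_2,u_3$ and $w_1,w_2,w_3$ be the cyclic differences of $k'$ and of $\phi$. By \eqref{ab}, the function
\[
\frac{w_1^2}{u_1}+\frac{w_2^2}{u_2}+\frac{w_3^2}{u_3}=-\frac{(u_1w_2-u_2w_1)^2}{u_1u_2u_3}
\]
is constant. It changes sign along a loop that interchanges two of these sheets. Hence it is zero, and $w_1/u_1=w_2/u_2$.

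Thus $\rho$ is a rational function of $\lambda$. The pair $(0,1)$ shows that $\rho(\infty)=0$. Put $\wh k=k-\lambda/(N+1)$, so that $\sum_a\wh k_a'=0$. The differential $\sum_a\phi_a\,d\lambda$ on the sphere has at most one simple pole, so $\sum\phi_a=\sum\dot\phi_a=0$. It follows that
\[
\theta=\rho\,d\wh k,\qquad \dot\phi=(\rho^2\wh k')'.
\]
Since $\theta\ne0$, the function $\rho$ has a finite pole $\lambda_\ast$. By the first formula, $d\wh k$ vanishes at all points above $\lambda_\ast$. At a ramification point $d\wh k=dk\ne0$, so $\lambda_\ast$ is not a branch point, and $\dot\phi$ is regular above it. By the second formula, every $\wh k_a'$ then has at least a double zero at $\lambda_\ast$. But $\Delta=\sum_ae^{-2\pi i\wh k_a}$, so $\Delta'(\lambda_\ast)=\Delta''(\lambda_\ast)=0$. This contradicts Lemmas~\ref{l.as}(d) and~\ref{l.gen} and proves \eqref{claim}.

Now we open the gap given by \eqref{claim}. Near $x_0$ the image of $\Pp$ is an $r$-dimensional manifold. Choose smooth functions $f_1,\dots,f_r$ on $\bbR^{g+N}$ that restrict to local coordinates on it. Choose also a function $f$ that vanishes on it and has differential $\ell$ at $\Pp(x_0)$. By \eqref{one},
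\[
\left(f_1(\wt\Pp),\dots,f_r(\wt\Pp),\ \frac{f(\wt\Pp)}{\wt J},\ \frac{\wt J}\epsilon\right)\longrightarrow
\left(f_1(\Pp),\dots,f_r(\Pp),\ df_{\Pp}(\Bb),\ yc\right)
\]
uniformly in $(x,y)$. Since $d\Pp\,v=0$, the first $r$ limit functions have zero derivative along $v$, while the next one has the derivative $\ell(d\Bb\,v)\ne0$. So the limit map has rank $r+2$. Apply $(\ast)$ on a suitable submanifold of dimension $r+2$. We find that the new period map has rank at least $r+2$ at some point. Its target has dimension $g+N+1$, so the corank has decreased. This contradiction shows that $r=g+N$.

Finally, suppose that $\Pp$ is a submersion. By \eqref{one}, $(\wt\Pp,\wt J/\epsilon)$ tends to the submersion $(\Pp,yc)$. Then $(\ast)$ gives a submersion in genus $g+1$, and we continue by induction.
\end{proof}

\subsection{Removal of the multipliers}

We can now prove Theorem~\ref{th.1}. Take a potential $x_0$ of genus $g$ from Lemma~\ref{l.sub}, and write $\Pp=(\xi;\nu)$. Restrict $x$ to a $(g+N)$-dimensional submanifold through $x_0$ on which $\Pp$ is a diffeomorphism. The numbers $\nu_j=h(P_j)$ need not be small. We will bring them to zero with the help of the logarithmic growth in \eqref{G.as}.

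The linear system
\[
\nu_j(x_0)+y_j+(y_1+\dots+y_N)=0,\qquad 1\le j\le N,
\]
has a unique solution $y^0$. Moving $x_0$ slightly, we make all $y_j^0$ nonzero. For $y$ near $y^0$ and a large integer $m$, open the $N$ gaps $(m_j,j)$ with
\[
m_j=jm\,\mathrm{sgn}\,y_j^0,\qquad \gamma_j=\exp\left(-\frac{m_j\log m}{2y_j}\right).
\]
For large $m$ we have $\gamma\le e^{-10L}$. Also $L^s\gamma\to0$, so the new potentials lie in $\Uu$. Their genus is $g+N$. System \eqref{J} takes the form
\[
J_j\,\frac{m_j\log m}{y_j}=m_j+O(\log m),
\]
so $J_j\log m\to y_j$. Write $\wt\Pp=(\wt\xi;\wt\nu)$. By \eqref{G.as} and \eqref{neck}, as $m\to\infty$,
\[
\wt\xi\to\xi(x),\qquad \wt J_j\log m\to y_j,\qquad \wt\nu_j\to\nu_j(x)+y_j+(y_1+\dots+y_N),
\]
uniformly on a small ball about $(x_0,y^0)$. The limit map is a local diffeomorphism, and its last $N$ components vanish at the centre.

Fix a large $m$. By $(\ast)$, the image of $(\wt\xi,\wt J,\wt\nu)$ contains a set $O\times\{0\}$, where $O\subset\bbR^{g+N}$ is open and nonempty. The numbers $(\wt\xi,\wt J)$ are linear coordinates of the class $[*d\wt h]$ in the anti-invariant part of $H^1(\wt\Gamma,\bbR)$. The integer classes form a lattice $\Lambda$ of full rank in this space, and $\Lambda$ does not depend on $(x,y)$. For every sufficiently large $\omega$, the set $O$ contains a point of $(4\pi/\omega)\Lambda$. The corresponding potential satisfies \eqref{cond}.

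Lemma~\ref{l.ell} now gives properties 1 and 2. The components are linearly independent because $\Gg$ is invertible on $\Ww$. The genus $g+N$ can be any large integer, and $\Uu$ was chosen arbitrarily close to $\bp^0$. Theorem~\ref{th.1} is proved.

\section{Gauge transformation}

The gauge equivalence of \eqref{eq.Man} and \eqref{eq.KE} (see \cite{Kundu,SC}) does not preserve periodicity, so we combine it with a Galilean transformation. Let $\mathbf P\in C([-z_0,z_0];H^s)$ solve \eqref{eq.Man}. The real number $c=\alpha\av{\mathbf P^tS\mathbf P^\ast}$ does not depend on $z$, and
\[
\wh\bp(t,z)=e^{-i(ct+c^2z)}\mathbf P(t+2cz,z)
\]
also solves \eqref{eq.Man}. The periodic functions $\Ff_1=\wh\bp^t\wh\bq$ and $\Ff_2=i(\wh\bq^t\partial_t\wh\bp-\wh\bp^t\partial_t\wh\bq)$ are real and satisfy $\partial_z\Ff_1=\partial_t\Ff_2$. Put
\begin{equation} \label{gauge}
\bp=e^{i\varphi}\wh\bp,\qquad \varphi=ct+\alpha\,\partial_t^{-1}(\Ff_1-\av{\Ff_1})+\alpha\int_0^z\av{\Ff_2}\,dz,
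\end{equation}
where $\partial_t^{-1}$ is the primitive with zero mean. Then $\partial_t\varphi=\alpha\Ff_1$ and $\partial_z\varphi=\alpha\Ff_2$. Substitution shows that $\bp$ is a $2\pi$-periodic solution to \eqref{eq.KE}.

Every periodic solution to \eqref{eq.KE} is obtained in this way. Indeed, in terms of $\bp$,
\[
\Ff_1=\bp^t\bq,\qquad \Ff_2=2\alpha(\bp^t\bq)^2+i(\bq^t\partial_t\bp-\bp^t\partial_t\bq),
\]
and \eqref{eq.KE} implies $\partial_z\Ff_1=\partial_t\Ff_2$. So $c$ and $\varphi$ can be computed from $\bp$, and all steps can be reversed. The map $\mathbf P\mapsto\bp$ is continuous in $C([-z_0,z_0];H^s)$.

Given a solution to \eqref{eq.KE}, approximate $\mathbf P(\cdot,0)$ by Theorem~\ref{th.1}. By continuous dependence on the initial value, the elliptic solutions converge to $\mathbf P$ on $[-z_0,z_0]$. Their images under \eqref{gauge} are real-analytic on $\bbR^2$ and converge to $\bp$. For these images
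\[
p_iq_j=\wh p_i\wh q_j,\qquad \partial_tp_j/p_j=i\alpha\Ff_1+\partial_t\wh p_j/\wh p_j,
\]
and the right-hand sides are elliptic in $t$. For $\alpha=0$ we have $\bp=\mathbf P$. This proves Theorem~\ref{th.2}.

\section*{Discussions and conclusions}

The elliptic waves of \cite{SC} depend on a few parameters. We have shown that the whole class of elliptic solutions is dense in the infinite-dimensional space of periodic solutions. In particular, an identity or a non-strict inequality between continuous functionals on $H^s$ holds for all periodic initial values of \eqref{eq.Man} as soon as it holds for the elliptic finite-gap ones.

Our potentials are finite-gap also in the sense used in \cite{SC}. If $f$ is a nonconstant meromorphic function on $\Gamma$ with its only pole at $P_0$, then $\mathcal M=YM_fY^{-1}=\sum_af_a\Pi_a(t,\lambda)$ is a non-scalar polynomial in $\lambda$ that satisfies $i\mathcal M_t+[U,\mathcal M]=0$. Adding the terms $\lambda^{n+1}z_n$ to the exponent in \eqref{fact} extends these potentials to meromorphic solutions of the higher equations of the Manakov hierarchy. The argument of Lemma~\ref{l.ell} shows that both periods are preserved.

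The proof establishes existence and gives no bounds for the genus, the imaginary period or the number of poles in terms of $\varepsilon$. It would be interesting to find the rate of approximation for initial values of a given smoothness.

\end{document}
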